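# Nonnegative curvature and quadratic decay at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the behaviour at infinity of complete manifolds with nonnegative sectional curvature and finite asymptotic curvature $A$. If such a manifold is simply connected and has dimension $m\ge3$, then the volume of its balls grows either exactly like $r^m$ or exactly like $r^{m-1}$. The second case requires that $m$ is even and $A\ge3$. If $m$ is odd or $A<3$, the asymptotic volume ratio is at least $(1+A)^{-(m-1)/2}$. Both bounds are optimal. The case $A=0$ is the flatness theorem of Petrunin and Tuschmann.

## 0. Introduction

Let $M$ be a complete noncompact Riemannian $m$-manifold with a base point $p$. Write $r(x)=|px|$ and $V(t)=\operatorname{vol}B_t(p)$, and let $|K|(x)$ be the largest absolute value of a sectional curvature at $x$. The *asymptotic curvature*
$$A(M)=\limsup_{r\to\infty}\ r^2|K|$$
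depends neither on $p$ nor on the scale of the metric.

**Definition.** *$M$ has* quadratic curvature decay *if $A(M)<\infty$.*

If $K\ge0$, then the blow-downs of $M$ converge to a metric cone. Its link $\Sigma$ is the *ideal boundary* of $M$. The *asymptotic volume ratio* $\nu(M)$ is the limit of $V(t)$ divided by the volume of the Euclidean ball of radius $t$.

Answering a question of Hamilton [H], Petrunin and Tuschmann [PT2] proved that a simply connected $M$ with $m\ge 3$, $K\ge0$ and $A(M)=0$ is Euclidean space. For $0<A(M)<\infty$ there are two standard families of examples, in dimensions $m\ge3$.

*Smoothed cones.* Take $dr^2+f(r)^2g_{\mathbb S^{m-1}}$, with $f$ concave and of slope $s\in(0,1]$ for large $r$. Then $A=s^{-2}-1$ and $\nu=s^{m-1}$.

*Screw quotients.* Let $m=2q$, choose $0<a_1\le\dots\le a_q$, and divide $\mathbb C^q\times\mathbb R$ by the flow
$$(z_1,\dots,z_q,y)\mapsto(e^{ia_1t}z_1,\dots,e^{ia_qt}z_q,\,y+t).$$
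The quotient is $\mathbb C^q$ with $r=|z|$ and volume density $(1+\sum a_j^2|z_j|^2)^{-1/2}$. Hence $V(t)$ is comparable to $t^{m-1}$. O'Neill's formula gives
$$0\le K\le \frac{3a_q^2}{1+a_1^2r^2},$$
so $A\le3$ when the weights are equal. The ideal boundary is $\mathbb S^{m-1}/T$, where the torus $T$ is the closure of the rotation flow. It can have any dimension from $m/2-1$ to $m-2$.

We show that no other volume growth occurs.

**Theorem A.** *Let $M$ be a complete noncompact simply connected manifold of dimension $m\ge3$ with $K\ge0$ and $A=A(M)<\infty$. Then one of the following holds.*

*(i) $\nu(M)\ge c(m,A)>0$, and $\Sigma$ is a homotopy sphere with a $C^{1,\alpha}$ metric of curvature between $1$ and $1+A$.*

*(ii) $m$ is even, and there is a constant $C$ such that*
$$C^{-1}t^{m-1}\le V(t)\le C\,t^{m-1}\qquad\text{for all }t\ge1 .$$
*In this case $\Sigma$ is homeomorphic to the quotient of a homotopy sphere by a torus action without fixed points. It has dimension at least $m/2-1$ and diameter at most $\pi/2$.*

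Thus, however many dimensions are lost in the cone at infinity, the volume loses exactly one power of $t$. Growth like $t^{m-1}\log t$, $t^{m-1/2}$ or $t^{m-2}$ is impossible. On surfaces, in contrast, every exponent between $1$ and $2$ occurs.

For odd $m$ the absence of collapse is essentially known. It follows from Klingenberg's estimate on convex hypersurfaces, as in Eschenburg, Schroeder and Strake [ESS]; see also [H] and the survey [De]. In even dimensions the earlier results known to us assume more: $A=0$ ([Dr], [PT2]), or a stronger curvature condition. For nonnegative *complex* sectional curvature, Chan and Lee [CL] derive Euclidean volume growth of the universal cover from quadratic decay on average; see [CLL] for dimension three. The screw quotients show that this conclusion fails for sectional curvature. The gap between the exponents $m-1$ and $m$ has a precedent in Minerbe's work on gravitational instantons [Mi].

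**Corollary.** *Let $M$ be any complete noncompact $m$-manifold with $K\ge0$ and quadratic curvature decay, and let its soul have codimension $l\ge3$. Then the universal cover is $\mathbb R^{m-l}\times M'$, where $M'$ is as in Theorem A and $A(M')=A(M)$. The function $V(t)$ is comparable to $t^l$ or to $t^{l-1}$, and the latter requires $l$ to be even.*

The second theorem gives the optimal constants.

**Theorem B.** *Let $M$ be as in Theorem A.*

*(a) In case (ii) one has $A\ge3$.*

*(b) If $m$ is odd or $A<3$, then $\nu(M)\ge(1+A)^{-(m-1)/2}$.*

Screw quotients with equal weights attain equality in (a) in every even dimension. Smoothed cones attain equality in (b) for every $A$. For $A=0$, part (b) gives $\nu=1$, which is the theorem of [PT2].

The proofs go as follows. Large spheres in $M$ are homotopy spheres which, after rescaling, have bounded curvature and diameter. If they collapse, they are uniformly bi-Lipschitz to generalized Berger spheres, with a single short direction. Klingenberg's lifting lemma keeps the length of this direction from decreasing.

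To keep it from increasing, we normalize the dual $1$-forms by their Chern–Simons integrals and join them over all scales. We then test the result against the Green operator of the Hodge Laplacian.

The dual form also produces a small eigenvalue. For $A<3$ and $m\ge6$ this contradicts the Bochner formula on $2$-forms. Dimension four needs a global argument.

The description of collapsed spheres builds on the stability theorems of [PT1] and [FR]. Small eigenvalues under collapse were studied in [CC] and [Lo], and flat directions in nonnegatively curved limits were found in [PRT].

Section 1 collects the tools, Section 2 contains the proofs, and Section 3 lists what remains open.

## 1. Preliminaries

From now on $M$ is as in Theorem A and $n=m-1$. Let $M_R$ be $M$ with distances divided by $R$, and put
$$v(t)=V(t)/t^m,\qquad w(t)=V(t)/t^{m-1}.$$
The constants $c,C>0$ do not depend on the scales or indices that vary. We write $\asymp$ for equality up to such constants, and $\operatorname{av}$ for the mean value.

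If $K\ge0$ and $K\to0$ at infinity, then the soul is flat [GP]. So our $M$ has a point soul and is diffeomorphic to $\mathbb R^m$.

Let $b$ be the supremum of the Busemann functions $b_\gamma(x)=\lim_{t\to\infty}(t-|x\gamma(t)|)$ of the rays from $p$. It is convex and $1$-Lipschitz, and $b/r\to1$ at infinity. The gradient flow of $-b$ does not increase distances and drives $b$ to its minimum [Sh]. The distance function satisfies $\nabla^2r\le g/r$ in the barrier sense. The estimate of Cheeger, Gromov and Taylor [CGT] gives
$$\operatorname{inj}(x)\ge c\,w(r(x))\qquad\text{for large }r(x).\tag{1}$$

**Lemma (level spheres).** *Outside a compact set there is a smooth function $\rho$ such that, at infinity,*
$$\rho/r\to1,\qquad|\nabla\rho|\to1,\qquad-o(1)\,g\le\rho\,\nabla^2\rho\le(1+o(1))\,g.$$
*Let $N_R$ be the hypersurface $\{\rho=R\}$ with the metric induced from $M_R$. For large $R$:*

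1. *$N_R$ is a homotopy sphere and bounds a contractible domain.*
2. *Its shape operator satisfies $-o(1)\le U\le1+o(1)$, so $-o(1)\le K(N_R)\le1+A+o(1)$.*
3. *The gradient lines of $\rho$ make $\{R\le\rho\le2R\}\subset M_R$ uniformly bi-Lipschitz to $N_R\times[1,2]$. In particular $\operatorname{vol}N_R\asymp v(R)$.*
4. *$N_R\to\Sigma$ in the Gromov–Hausdorff sense.*

**Proof.** Work on the annulus $1/8\le r\le8$ in $M_R$. There the curvature is uniformly bounded and $\sup|r-b|\to0$ as $R\to\infty$.

Fix $\eta>0$. By local smoothing ([CFG, 1.12], [PWY]) the annulus has a metric that is $\eta$-close in $C^1$ and whose curvature has all derivatives bounded in terms of $\eta$. Let $f\mapsto f_\delta$ be the Greene–Wu convolution [GW] for this metric. It is defined in tangent spaces, so its estimates do not involve the injectivity radius. For a suitable $\delta=\delta(\eta)$, it moves a $1$-Lipschitz function by $O(\eta)$ and preserves its one-sided Hessian bounds up to $O(\eta)$. It is also uniformly bounded as an operator $C^0\to C^2$.

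Hence $r_\delta-b_\delta\to0$ in $C^2$, and $r_\delta$ inherits both the upper Hessian bound of $r$ and the lower one of $b$. Now let $\eta\to0$ slowly.

By Taylor's formula, a function with bounded Hessian that is uniformly close to $r$ has gradient of length close to $1$, and two such functions are $C^1$-close. So the functions obtained for $R=2^j$ can be patched, using cutoff functions of themselves. This gives $\rho$.

Since $\rho$ has no critical points at infinity and $M\cong\mathbb R^m$, we get 1. The Hessian bounds and the Gauss equation give 2 and 3. Projection along gradient lines from the $\delta$-neighbourhood of $N_R$ onto $N_R$ is $(1+O(\delta)+o(1))$-Lipschitz. So intrinsic and extrinsic distances almost agree at small scales, which gives 4. ∎

We use the following form of the structure theory of collapse; see [CFG], [R], and Section 1 of [PRT].

**Collapsing Theorem.** *Let $(N_i,g_i)$ be closed simply connected $n$-manifolds with uniformly bounded curvature and diameter, whose volumes tend to $0$. Let $\eta>0$. After passing to a subsequence, there are metrics $g_i'$ and effective $g_i'$-isometric actions of a nontrivial torus $T$ with these properties.*

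1. *$e^{-\eta}g_i\le g_i'\le e^\eta g_i$, $|\nabla'-\nabla|\le\eta$ and $\max K(g_i')\le\max K(g_i)+\eta$. The curvature of $g_i'$ and each of its derivatives are bounded independently of $i$.*
2. *The oriented frame bundles $P_i$ of $g_i'$, with the induced action of $T$, are $SO(n)$-equivariant principal $T$-bundles over one closed Riemannian $SO(n)$-manifold $Y$. The fibres have uniformly bounded second fundamental forms, and their diameters tend to $0$. The projections are uniformly bi-Lipschitz on horizontal spaces.*

The metric $g_i'$ is obtained by running Ricci flow for a short fixed time and then averaging, and the averaging changes it by $o(1)$ in $C^\infty$. In dimension three, Hamilton's maximum principle shows that the negative part of the curvature grows at most by a bounded factor under this flow. So for $n=3$, the bound $K(g_i)\ge-o(1)$ implies $K(g_i')\ge-o(1)$.

Finally, consider closed manifolds with bounded curvature and diameter. Let $\varphi$ be an eigenform of the Hodge Laplacian $\Delta$, with eigenvalue at most $1$ and $\operatorname{av}|\varphi|^2=1$. Then
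$$|\varphi|\ \text{ and the }C^{1/2}\text{-norm of }\nabla\varphi\ \text{ are uniformly bounded.}\tag{2}$$
The first bound is Moser iteration. The second is the $W^{2,q}$ estimate in harmonic coordinates on balls in tangent spaces, equipped with the pulled-back metric.

## 2. Proofs

The next lemma is proved at the end of this section.

**Key Lemma.** *Let $N_i$ be homotopy $n$-spheres, $n\ge2$, with uniformly bounded curvature and diameter and with volumes $\varepsilon_i\to0$. Then $n=2k+1$ is odd, and for large $i$ the following holds on $N_i$.*

*(a) There is a smooth closed curve of length at most $C\varepsilon_i$ and geodesic curvature at most $C$.*

*(b) There is a $1$-form $\theta$ with*
$$|\theta|\le C/\varepsilon_i,\qquad|d\theta|\le C,\qquad\int\theta\wedge(d\theta)^k=\pm1.$$
*For the metrics $g_i'$ of the Collapsing Theorem it can be chosen $T$-invariant.*

*(c) Every $1$-form $\alpha$ can be written as $\alpha=a\theta+\beta+df$, with $a\in\mathbb R$ and $|a|+\sup|\beta|\le C\sup|d\alpha|$.*

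*(d) Along a subsequence there are unit vector fields whose integral curves have geodesic curvature at most $C$ and diameters tending uniformly to $0$. The limit of this subsequence is homeomorphic to the quotient of a homotopy sphere by a torus action without fixed points, and has dimension at least $k$.*

### Proof of Theorem A

Suppose first that $\nu(M)>0$. Then the $N_R$ do not collapse. So $\Sigma$ is a $C^{1,\alpha}$ Riemannian manifold diffeomorphic to $N_R$, with curvature at most $1+A$ in the comparison sense. As the link of a nonnegatively curved cone, it has curvature at least $1$. Volume convergence gives
$$\nu(M)=\operatorname{vol}\Sigma/\operatorname{vol}\mathbb S^n.\tag{3}$$

By Nikolaev's theorem [N], $\Sigma$ is a Lipschitz limit of smooth metrics with curvature in $[1-o(1),\,1+A+o(1)]$. Simply connected positively pinched manifolds with finite $\pi_2$ have a lower volume bound depending only on dimension and pinching ([PT1], [FR]). For $n=2$, use Gauss–Bonnet instead. This proves (i).

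Now suppose that $\nu(M)=0$, that is, $v(R)\to0$. The Key Lemma applies to $N_R$ along every sequence $R\to\infty$, with $\varepsilon\asymp v(R)$. It shows that $m=2k+2\ge4$, and part (d) gives the topology and dimension of $\Sigma$. Three claims remain.

**Step 1. The diameter of $\Sigma$ is at most $\pi/2$.**

Otherwise there are rays $\gamma,\gamma'$ from $p$ whose angle at infinity has cosine $-\kappa<0$. Put $h=b_\gamma$. Monotonicity of comparison angles gives $h(\gamma'(t))\le-\kappa t$. By convexity, at each point the direction towards a distant point of $\gamma'$ has $dh\le-3\kappa/4$.

Directional derivatives of a convex function are sublinear and upper semicontinuous. A partition of unity therefore gives a smooth field $Z$ on $M$ with $|Z|\le1$ and $dh(Z)\le-\kappa/2$. In particular $Z$ has no zeros, and $dh(-Z)\ge\kappa/2$.

Let $\xi$ be the unit field on $N_R$ from part (d). Work in $M_R$, with $h$ rescaled accordingly. The point $\exp_x(\delta\xi)$ lies within $C\delta^2$ of the integral curve through $x$, hence within $C\delta^2+o(1)$ of $x$. By convexity,
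$$dh(\xi)\le C\delta+o(1)/\delta .$$
For small $\delta$ and large $R$ this is less than $\kappa/2$, so $\xi$ is nowhere a positive multiple of $-Z$.

Along $N_R$, linear interpolation now joins $\nabla\rho$ to $\xi$, and $\xi$ to $Z$, through fields without zeros. So the outward normal extends without zeros over the contractible domain bounded by $N_R$. This contradicts the Poincaré–Hopf theorem.

**Step 2. For $R\ge s$ and $s$ large,**
$$w(R)\ge c\,w(s).\tag{4}$$

By volume doubling we may assume $R\ge2s$. In the original metric, part (a) gives a closed curve in $\{\rho=R\}$ of length $L\le Cw(R)$ and curvature at most $C/R$.

Call a short loop *liftable* if its lift by the exponential map at its base point is closed. Our curve is not liftable. Indeed, a closed lift would have curvature at least $1/(2L)$ at its farthest point from the origin, whereas $L/R\to0$.

Suppose that $L$ is less than a sufficiently small multiple of $w(s)$. Then also $L\ll s$. Move the curve by the gradient flow of $-b$ until its base point first reaches $r=s$. Its length does not increase, and along the way $K\le C/s^2$. So the lifts vary continuously and, as in Klingenberg's lemma, the loops remain non-liftable. But by (1) the final loop is shorter than the injectivity radius at its base point. This contradiction proves (4).

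**Step 3. The function $w$ is bounded.**

We first construct a closed $2$-form at all scales. Identify the level sets of $\rho$ along gradient lines, and let $\theta_j$ be the form of part (b) on $N_{2^j}$. Put $\varepsilon=\operatorname{vol}N_{2^j}$. Part (c) gives, on $N_{2^j}$,
$$\theta_{j+1}=a\theta_j+\beta_j+df_j,$$
with $a$, $\beta_j$ and $d\beta_j$ bounded. By Stokes' theorem,
$$\int\theta_{j+1}\wedge(d\theta_{j+1})^k=a^{k+1}\int\theta_j\wedge(d\theta_j)^k+\int\beta_j\wedge\Omega,$$
where $\Omega$ is a bounded polynomial in $a\,d\theta_j$ and $d\beta_j$. Hence $|a|=1+O(\varepsilon)$. Choose the signs of the $\theta_j$ inductively so that $a>0$. Then $(a-1)\theta_j$ is bounded and can be absorbed into $\beta_j$. So we may assume $a=1$.

Pull these forms back to $E_j=\{2^j\le\rho\le2^{j+1}\}$. Put
$$\theta_j'=\theta_j+\chi(2^{-j}\rho)\,\beta_j,$$
where $\chi$ vanishes on $[1,4/3]$ and equals $1$ on $[5/3,2]$. The forms $d\theta_j'$ fit together to a closed $2$-form $F$ on the end. Since the end has $H^2=0$, this extends to an exact form on $M$. In the original metric,
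$$|F|\le C(1+r)^{-2},\qquad|\theta_j'|\le C/w(2^j)\ \text{ on }E_j.\tag{5}$$
Since $H^1(E_j)=0$, for any one given $j$ there is a primitive of $F$ on $M$ that equals $\theta_j'$ on $E_j$.

Fix a large $s=2^i$. Let $\psi$ be a function of $\rho/s$ that increases from $0$ to $1$ on $[1,4/3]$, and define a $1$-form by
$$\mu=*\big(d\psi\wedge(d\theta_i)^k\big).$$
It is coclosed and supported in $E_i$, and it satisfies
$$|\mu|\le Cs^{1-m},\qquad\int|\mu|\le Cw(s).$$
For every primitive $\Theta$ of $F$, the $L^2$ product is $\langle\Theta,\mu\rangle=\pm1$.

By (4), $V(t)\ge cV(t')(t/t')^{m-1}$ for large $t'\le t$. Since $m\ge4$, the manifold has a positive Green function, and by Li and Yau [LY]
$$G(x,y)\le C\int_{|xy|}^\infty\frac{t\,dt}{\operatorname{vol}B_t(x)}.$$
Solve $\Delta\zeta=\mu$ by Dirichlet problems on an exhaustion. Since $\operatorname{Ric}\ge0$, Kato's inequality gives $|\zeta|(x)\le\int G(x,y)|\mu|(y)\,dy$.

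For $r(x)\le8s$, use $\int_{B_{10s}(x)}G(x,y)\,dy\le Cs^2$ and the pointwise bound on $\mu$. For $r(x)\ge8s$, use the integral bound on $\mu$ and (4). The result is
$$|\zeta|\le Cs^{3-m}\ \text{ everywhere},\qquad|\zeta|\le C\,\frac{w(s)}{w(r)}\,r^{3-m}\ \text{ for }r\ge8s.$$

For every cutoff function $\phi$, the Bochner formula gives
$$\int\phi^2|\nabla\zeta|^2\le4\int|\nabla\phi|^2|\zeta|^2+2\int\phi^2|\mu||\zeta|.$$
By the Cauchy–Schwarz inequality we obtain
$$\begin{aligned}\int_{r\le2t}|d\zeta|&\le C\,v(t)\,t^{m-1}s^{3-m}&&(1\le t\le16s),\\ \int_{t\le r\le2t}|d\zeta|&\le C\,w(s)\,t&&(t\ge16s).\end{aligned}\tag{6}$$

The function $d^*\zeta$ is harmonic, because $d^*\mu=0$. Its mean square on the annuli tends to $0$, so it vanishes by the mean value inequality and the maximum principle. Thus $\mu=d^*d\zeta$.

Summing (6) over dyadic $t$ and using (5), we get
$$\int_M|F||d\zeta|\le C\sum_{1\le 2^l\le16s}v(2^l)\Big(\frac{2^l}{s}\Big)^{m-3}+C\,v(s).$$
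The right side tends to $0$ as $s\to\infty$, since $v\to0$ and $m>3$. Fix $s$ so that it is at most $1/2$.

Now let $R=2^j\gg s$. Choose the primitive $\Theta$ equal to $\theta_j'$ on $E_j$. Choose a cutoff $\phi$ that passes from $1$ to $0$ in $E_j$, with $|d\phi|\le C/R$. Then
$$1=|\langle\phi\Theta,d^*d\zeta\rangle|\le|\langle\phi F,d\zeta\rangle|+|\langle d\phi\wedge\Theta,d\zeta\rangle|\le\frac12+C\,\frac{w(s)}{w(R)}.$$
So $w(R)\le Cw(s)$. Together with (4), this proves (ii). ∎

### Proof of Theorem B

Part (b) follows from part (a). Indeed, under its hypotheses we are in case (i). The smooth metrics approximating $\Sigma$ are positively curved, and they are even-dimensional or strictly $1/4$-pinched. By Klingenberg's estimates their injectivity radii are at least $\pi/\sqrt{1+A}-o(1)$. Günther's volume comparison and (3) give the inequality.

To prove (a), assume that we are in case (ii) and that $A<3$.

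**Sublemma.** *In the Key Lemma, suppose also that $\operatorname{Ric}(N_i)\ge-o(1)$. Then there are coclosed eigen-$1$-forms $\omega_i$, with eigenvalues $0<\lambda_i\le C\varepsilon_i^2$, such that*
$$|\omega_i|\to1\ \text{ and }\ \nabla\omega_i\to0\ \text{ uniformly},\qquad\operatorname{av}|\operatorname{Ric}(\omega_i,\omega_i)|\to0.$$
*For the metrics $g_i'$ they can be chosen $T$-invariant.*

**Proof.** Replace $\theta$ by its coclosed part. This changes neither $d\theta$ nor $\int\theta\wedge(d\theta)^k$, so $1\le C\varepsilon_i(\operatorname{av}|\theta|^2)^{1/2}$. The Rayleigh quotient of $\theta$ is therefore at most $C\varepsilon_i^2$.

Take a first coclosed eigenform with $\operatorname{av}|\omega_i|^2=1$, working among invariant forms if required. Its eigenvalue is positive, since $H^1(N_i)=0$. The assertions follow from the Bochner formula
$$\operatorname{av}\big(|\nabla\omega_i|^2+\operatorname{Ric}(\omega_i,\omega_i)\big)=\lambda_i,$$
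the bounds (2), and relative volume comparison. ∎

**The case $m\ge6$.**

The area of $\{\rho=R\}$ in $M$ is comparable to $R^{n-1}$. Its logarithmic derivative with respect to $\log R$ is $\operatorname{av}_{N_R}\operatorname{tr}U+o(1)$. So along some sequence $R\to\infty$,
$$\operatorname{av}\operatorname{tr}U\ge n-1-o(1).\tag{7}$$
Let $\omega$ be the form given by the Sublemma on these $N_R$.

Consider the compact set of triples $(\mathcal R_0,U,e)$ on $\mathbb R^n$, where $\mathcal R_0$ is a curvature tensor with sectional curvatures in $[0,A]$, $0\le U\le1$, and $|e|=1$. Let $\mathcal R$ be the tensor obtained from $\mathcal R_0$ and $U$ by the Gauss equation. In an eigenbasis of $U$, with eigenvalues $u_j$,
$$\operatorname{Ric}_{\mathcal R}(e,e)\ge\sum_je_j^2\,u_j(\operatorname{tr}U-u_j).$$
Suppose that the left side vanishes. For every $j$ with $e_j\ne0$, either $u_j=0$ or all the other eigenvalues vanish. Hence $\operatorname{tr}U\le n-1$, and equality forces $U$ to be the orthogonal projection onto $e^\perp$.

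By the Sublemma and (7), it follows that $\operatorname{tr}U\to n-1$ in measure. So, outside a set whose relative volume tends to $0$, the curvature tensor of $N_R$ is $o(1)$-close to a tensor $\mathcal R$ with two properties:

- it is nonnegatively curved and vanishes on all planes containing $e$;
- its sectional curvatures on $e^\perp$ lie in $[1,1+A]$.

The first property and the Bianchi identity give $\mathcal R(e,\cdot,\cdot,\cdot)=0$.

The Weitzenböck operator $\mathcal W$ of such a tensor on $2$-forms preserves the splitting $(e\wedge e^\perp)\oplus\Lambda^2e^\perp$. On the first summand it is the Ricci tensor of $e^\perp$, which is at least $n-2$.

On the second summand, write $\varphi=\sum_{j=1}^kf_j\,e^{2j-1}\wedge e^{2j}$ in a suitable orthonormal basis. Then
$$\langle\mathcal W\varphi,\varphi\rangle=\sum_{j<l}\big((f_j^2+f_l^2)\,\kappa_{jl}-4f_jf_l\,\mathcal R_{2j-1,2j,2l-1,2l}\big).$$
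Here $\kappa_{jl}\ge4$ is the sum of the four sectional curvatures between the $j$-th and the $l$-th coordinate planes. Berger's inequality [Be] bounds the last curvature component by $\frac23A$ in absolute value. Thus
$$\langle\mathcal W\varphi,\varphi\rangle\ge(k-1)\big(4-\tfrac43A\big)|\varphi|^2 .$$
Since $k\ge2$ and $A<3$, the operator $\mathcal W$ is uniformly positive.

Now $d\omega$ is a nonzero eigenform with eigenvalue $\lambda\to0$. Normalize it to have mean square $1$. It is then uniformly bounded by (2), so the exceptional set contributes $o(1)$ to the Bochner formula. This gives $\lambda\ge c-o(1)$, a contradiction.

**The case $m=4$.**

Fix a small $\eta>0$, and replace a sequence of the $N_R$ by the invariant metrics of the Collapsing Theorem. By Step 1 and Section 1, these satisfy
$$-o(1)\le K\le1+A+2\eta,\qquad\operatorname{diam}\le e^\eta\,\frac\pi2+o(1).$$
Let $\omega$ be the invariant form from the Sublemma, regarded as a vector field. The derivatives of the curvature are bounded, hence so are those of $\omega$. By interpolation $\nabla^2\omega\to0$, so $R(\cdot,\cdot)\omega\to0$ uniformly.

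We claim that there is a circle orbit $O$ that is tangent to $\omega$ and has a focal point among its cut points. The torus $T$ has dimension $1$ or $2$.

If $\dim T=2$, the orbit space is an interval whose ends are circle orbits $O$ and $O'$. The isotropy group of $O$ rotates its normal plane, so $\omega$ is tangent to $O$. The isotropy circle of $O'$ moves a shortest geodesic from $O$ to $O'$ while fixing its endpoint. That endpoint is therefore focal.

If $\dim T=1$, the orbit space is a $2$-sphere with at most two cone points. If there is an exceptional orbit, take it as $O$; its isotropy again forces $\omega$ to be tangent. Otherwise the horizontal part of $\omega$ descends to a vector field on the $2$-sphere, and we take the orbit over a zero of this field.

In this case we follow Myers [My]. Suppose that no cut point of $O$ is focal. Near each cut point, the distance to $O$ is then the minimum of finitely many, and at least two, smooth functions with distinct unit gradients. So the image of the cut locus in the orbit space is a finite graph without isolated points, whose endpoints can only be cone points. It is a deformation retract of the sphere with one point removed, hence a tree with at least two endpoints. But there is at most one cone point other than the image of $O$. This proves the claim.

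The geodesic curvature of $O$ is $o(1)$. Along a normal geodesic of bounded length $L$, take a parallel normal frame $E_1,E_2$ with $E_1(0)$ tangent to $O$. Up to sign, $E_1=\omega+o(1)$. Consider a field $J=xE_1+yE_2$ with $y(0)=0$ and $J(L)=0$. Its index form is at least
$$\int_0^L\big(x'^2+y'^2-(1+A+2\eta)\,y^2\big)-o(1)\sup|J|^2 .$$
So the focal distance of $O$ is at least $\pi/\sqrt{1+A+2\eta}-o(1)$. By the claim it is also at most the diameter. Passing to the limit and letting $\eta\to0$ gives $\sqrt{1+A}\ge2$, a contradiction. ∎

### Proof of the Corollary

The soul is flat by [GP]. Its lift to the universal cover is a totally convex $\mathbb R^{m-l}$. By the splitting theorem the cover is $\mathbb R^{m-l}\times M'$, with $M'$ contractible and the lifted soul equal to $\mathbb R^{m-l}\times\{q\}$. The distance to the soul lifts to the distance to $q$ in $M'$. Hence $A(M')=A(M)$, and the tube of radius $t$ about the soul has volume proportional to $\operatorname{vol}B_t(q)$. Now apply Theorem A to $M'$. ∎

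### Proof of the Key Lemma

By Gauss–Bonnet, $n\ge3$. It suffices to show that every subsequence has a further subsequence along which all the assertions hold. They are unaffected by $C^1$-bounded changes of metric, so we may use the invariant metrics $g_i'$ of the Collapsing Theorem. Let $\mathfrak t$ be the Lie algebra of $T$.

**A fixed bundle.** This step follows [PT1]. Since $H^1(N_i;\mathbb Z)=H^2(N_i;\mathbb Z)=0$, the equivariant Chern class of $P_i\to Y$ is an isomorphism
$$H^2(BT;\mathbb Z)\longrightarrow H^2_T(N_i;\mathbb Z)=H^2_{SO(n)}(Y;\mathbb Z).$$
Equivariant torus bundles are classified by this class [HY]. So, after composing the actions with automorphisms of $T$, we can identify all the $P_i$ with one $T\times SO(n)$-manifold $P$ over $Y$. Put $N=P/SO(n)$. Fix an $SO(n)$-invariant connection $\vartheta$ on $P\to Y$ and a Euclidean norm $|\cdot|$ on $\mathfrak t$.

We will use the following consequence of $H^1(Y;\mathbb R)=0$ and Hodge theory on the fixed manifold $Y$:

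(∗) A $1$-form on $Y$ with bounded differential is the sum of a bounded form and an exact form. The decomposition respects $SO(n)$-invariance.

**The metrics.** For $Z\in\mathfrak t$, let $|Z|_i$ be the length of its action field at a base point of $P_i$. The diameter of $P_i$ and the second fundamental forms of the fibres are bounded. So the length of this field is comparable to $|Z|_i$ everywhere.

A Killing field satisfies $|\nabla^2Z|\le C|Z|$, and hence $|\nabla Z|\le C\sup|Z|$. Therefore the connection $\vartheta_i$ defined by the metric of $P_i$ has curvature bounded in the norm $|\cdot|_i$.

The periods of $d\vartheta_i$ do not depend on $i$. They span $\mathfrak t$, because $H_1(P;\mathbb R)=0$. Integrating over fixed cycles in $Y$ gives
$$|Z|_i\le C|Z|.$$
In particular $d\vartheta$ is bounded in $|\cdot|_i$ as well.

Apply (∗) to the components of $\vartheta_i-\vartheta$ in an $|\cdot|_i$-orthonormal basis. After an equivariant gauge transformation, $\vartheta_i-\vartheta$ is bounded in $|\cdot|_i$. Thus the metric of $P_i$ is uniformly bi-Lipschitz to
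$$g_Y+|\vartheta|_i^2.\tag{8}$$
Consequently the volume of $T$ with respect to $|\cdot|_i$ is comparable to $\varepsilon_i$.

**One short direction.** Suppose that $Z\neq0$ lies in the isotropy algebra of a point of $N$. Over that point its action field on $P$ is given by a nonzero element of $\mathfrak{so}(n)$, independent of $i$. There are finitely many isotropy algebras, so $|Z|_i\ge c|Z|$ on all of them. Since $\varepsilon_i\to0$, the torus has no fixed point in $N$. Hence $\chi(N)=0$ and $n=2k+1$.

For a torus acting on a homology sphere without fixed points, Borel's formula [Bo] reads
$$n+1=\sum_H(\dim N^H+1).$$
The sum runs over the subtori $H$ of codimension one, and $\dim\varnothing=-1$. So some orbit $O$ is a circle. Its isotropy algebra $\mathfrak h$ is a hyperplane in $\mathfrak t$.

It follows that all but one of the principal stretch factors of $|\cdot|_i$ with respect to $|\cdot|$ are comparable to $1$. The remaining one is comparable to $\varepsilon_i$. Let $X_i$ be its unit eigenvector, and assume $X_i\to X$. Since $|X|_i\to0$, the field $X$ has no zeros on $N$.

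**Proof of (b).** Fix a $T$-invariant metric $g_0$ on $N$, and put
$$\theta=g_0(X_i,\cdot)/g_0(X_i,X_i).$$
Then $\theta(X_i)=1$ and $\iota_{X_i}d\theta=0$. These forms converge smoothly to the form $\theta_\infty$ defined by $X$.

By (8), a unit vector of $P_i$ has the form $u+tX_i$, where $u$ is bounded in a fixed metric and $|t|\le C/\varepsilon_i$. This gives $|\theta|\le C/\varepsilon_i$ and $|d\theta|\le C$.

It remains to see that $\int\theta_\infty\wedge(d\theta_\infty)^k\ne0$; we can then normalize $\theta$ by a bounded factor. Let $\Omega_T$ be the complex of $T$-invariant forms on $N$, and let $\Omega_X$ be the kernel of $\iota_X$ in it. The exact sequence
$$0\to\Omega^*_X\to\Omega^*_T\xrightarrow{\ \iota_X\ }\Omega^{*-1}_X\to0$$
has connecting map given, up to sign, by multiplication with $d\theta_\infty$. Since $H^j(N;\mathbb R)=0$ for $0<j<n$, the class of $(d\theta_\infty)^k$ in $H^{2k}(\Omega_X)$ is nonzero. It is the image of $\theta_\infty\wedge(d\theta_\infty)^k$ under $\iota_X$, so this form is not exact.

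**Proof of (a) and (d).** On $N_i$ we have $|X_i|\le C\varepsilon_i$ and $|\nabla X_i|\le C\varepsilon_i$. The identity $\theta(X_i)=1$ gives $|X_i|\ge c\varepsilon_i$. So the integral curves of $X_i/|X_i|$ have bounded geodesic curvature. They lie in orbits of $T$, whose diameters tend to $0$. The period of $X_i$ on $O$ converges to that of $X$, so $O$ has length at most $C\varepsilon_i$.

The limit space is homeomorphic to $Y/SO(n)=N/T$. The algebra $\mathfrak h$ acts faithfully on the $2k$-dimensional normal space of $O$. Hence $\dim T\le k+1$ and $\dim N/T\ge k$.

**Proof of (c).** Assume $|d\alpha|\le1$. For $Z$ in a fixed bounded fundamental domain of $T$, Cartan's formula shows that $\exp(Z)^*\alpha-\alpha$ is a bounded form plus an exact one. By averaging, we may assume that $\alpha$ is $T$-invariant.

Let $a$ be the value of $\alpha(X_i)$ on $O$. Apply Stokes' theorem to a fixed disc spanning $O$. Its area is bounded by (8), so $|a|\le C$. Subtract $a\theta$, with $\theta$ not yet normalized. We may then assume that $\alpha$ annihilates $\mathfrak t=\mathfrak h\oplus\mathbb RX_i$ along $O$.

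Since $d(\alpha(Z))=-\iota_Zd\alpha$, both $\alpha(Z)$ and its differential are bounded by $C|Z|_i$ everywhere. Let $Z_j$ be an $|\cdot|_i$-orthonormal basis, and let $\vartheta^j$ be the corresponding components of $\vartheta$. On $P$, write
$$\alpha=\sum_j\alpha(Z_j)\,\vartheta^j+\alpha_Y,$$
where $\alpha_Y$ is pulled back from $Y$. The sum and its differential are bounded in the metric (8). So $d\alpha_Y$ is bounded, and (∗) shows that on $P$ the form $\alpha$ is bounded up to an exact term. Averaging over $SO(n)$ gives the same statement on $N_i$. ∎

## 3. Remarks and Open Questions

Our results need a pointwise curvature bound, whereas [CL] and [CLL] assume decay only on average. Under the weaker hypothesis, products of screw quotients lose several powers of $t$.

**Question 1.** Let $M$ be simply connected with $K\ge0$, and suppose that the mean scalar curvature of $B_t(p)$ is $O(t^{-2})$. Is $V(t)$ comparable to an integer power of $t$?

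In case (ii) of Theorem A we have determined the order of growth, but not the leading coefficient or the equality case of Theorem B.

**Question 2.** Does $V(t)/t^{m-1}$ converge in case (ii)? If $A=3$ and $m\ge6$, is the ideal boundary isometric to $\mathbb{CP}^{m/2-1}$?

The Key Lemma uses a diameter bound, which is lost when the curvature decays more slowly.

**Question 3.** Let $M$ be simply connected, with $m\ge 3$ and $0\le K\le Cr^{-2a}$ for some $0<a<1$. Is $V(t)\ge c\,t^{1+a(m-2)}$?

**Remark.** In dimension four, the proof of Theorem B uses the sign of the curvature on all of $M$, through Step 1. Some input of this kind is necessary. Without a sign condition, $\mathbb R^4$ carries metrics that collapse at infinity and have arbitrarily small asymptotic curvature; see [PT2] and [LS].
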